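\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of conditional scattering for the Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candy and Herr proved that a bounded solution of the Dirac-Klein-Gordon system in dimension $1+3$ is global and scatters if a critical space-time Lebesgue norm of the spinor is finite. We give a short proof, for all the masses and regularities they consider, which rests on linear estimates only. Bilinear restriction theory is replaced by local energy decay and an estimate for spherical means on hyperbolic space. The controlling norm no longer has to carry angular regularity.
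\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We consider a spinor $\psi:\RR^{1+3}\to\CC^4$ and a scalar field $\phi:\RR^{1+3}\to\RR$ coupled through the Dirac-Klein-Gordon system
\begin{equation}\label{eq:DKG}
\begin{split}
-i\gamma^\mu\p_\mu\psi+M\psi&=\phi\psi,\\
\Box\phi+m^2\phi&=\overline{\psi}\psi .
\end{split}
\end{equation}
Here $M,m>0$, the $\gamma^\mu$ are the Dirac matrices, and $\overline\psi=\psi^\dagger\gamma^0$. Without the masses, the scale invariant space for $(\psi,\phi,\p_t\phi)$ is $L^2\times\dot H^{\frac12}\times\dot H^{-\frac12}$.

The theory near this regularity depends on the null structure found by D'Ancona, Foschi and Selberg \cite{DFS}. For $2M>m$, scattering of small solutions is due to Wang \cite{Wang} in a critical Besov space with angular regularity, and to Bejenaru and Herr \cite{BH} in subcritical Sobolev spaces. Candy and Herr \cite{CH1} allowed resonant masses, and in \cite{CH2} they obtained a scattering criterion for large solutions. The purpose of this paper is to give a simpler proof of that criterion.

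Throughout, we assume that
\begin{align}
\text{either}\quad &s>0,\quad \sigma=0,\quad 2M>m>0,\label{eq:sub}\\
\text{or}\quad &s=0,\quad \sigma>0,\quad M,m>0,\label{eq:crit}
\end{align}
and we write $\|f\|_{H^s_\sigma}=\|(1-\Delta_{\sph^2})^{\sigma/2}f\|_{H^s}$. Maximal solutions are understood as in \cite{CH2}, see Definition \ref{def:sol}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:sub} or \eqref{eq:crit}. Let $(\psi,\phi)$ be a maximal $H^s_\sigma$-solution of \eqref{eq:DKG} on $I^*$ such that
\[
\sup_{t\in I^*}\Big(\|\psi(t)\|_{H^s_\sigma}+\|(\phi,\p_t\phi)(t)\|_{H^{s+\frac12}_\sigma\times H^{s-\frac12}_\sigma}\Big)<\infty
\qquad\text{and}\qquad
\|\lr{\nabla}^{-\frac12}\psi\|_{L^4(I^*\times\RR^3)}<\infty .
\]
Then $I^*=\RR$, and $(\psi,\phi,\p_t\phi)$ scatters in $H^s_\sigma\times H^{s+\frac12}_\sigma\times H^{s-\frac12}_\sigma$ to free solutions as $t\to\pm\infty$.
\end{theorem}

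This contains \cite[Theorem 1.1]{CH2}. The controlling norm there is the one above if $\sigma=0$. If $\sigma>0$ it is $(\sum_NN^{2\sigma}\|\lr{\nabla}^{-\frac12}H_N\psi\|_{L^4}^2)^{\frac12}$, with $H_N$ the angular Littlewood-Paley projections, and this dominates our norm by Cauchy-Schwarz. Since $\sigma>0$ is arbitrary, it does not matter that \cite{CH2} uses $(1-\Delta_{\sph^2})^\sigma$ to define $H^s_\sigma$.

The proof in \cite{CH2} refines the trilinear estimates of \cite{BH,CH1} case by case, quoting several of them from \cite{CH1}. It needs an auxiliary modulation space based on $L^a_tL^2_x$ with $a<2$. Above all, it needs Candy's bilinear restriction theorem for $V^2$ functions \cite{Candy}, which is proved by wave packets and induction on scales. A related criterion for Hartree-type Dirac equations is given in \cite{CHL}. Recent work on other resonant quadratic problems in three dimensions also relies on bilinear or trilinear restriction estimates \cite{BC,BBC}.

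We keep the plan of \cite{CH2}, which is to gain a small power of an $L^4$ norm in the trilinear estimates, but we use none of the multilinear estimates just mentioned. Three observations make this possible.
\begin{enumerate}
\item If one of three interacting waves has angular regularity, the local energy estimate shows that little of the interaction takes place far from the origin. In the critical case this gives both the gain for separated frequencies and the power of the $L^4$ norm.
\item Near the origin, resonant interactions reduce to a convolution estimate on three mass shells. By Lorentz invariance and H\"older's inequality, this follows from the $L^{\frac43}\to L^4$ bound for spherical means on hyperbolic space.
\item In the subcritical case, the one interaction without a gain for separated frequencies is absent when the low frequency factor is a free wave. It therefore involves the nonlinear part of the solution, which is already known to be small in a weaker norm.
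\end{enumerate}
Several other ingredients are borrowed. The treatment of non-resonant terms by modulations, caps and cubes follows \cite{BH,CH1}. Angular concentration and the use of angular regularity to improve dispersion go back to Sterbenz \cite{St1,St2}. Our function space is the Euclidean version of the space $Y^s$ of Herr, Tataru and Tzvetkov \cite{HTT}. The bound for spherical means is that of Strichartz \cite{Str} and Littman \cite{Lit}, see Tataru \cite{Tat} for hyperbolic space. Deducing multilinear averaging bounds from it is a known device, see for instance \cite{IPS}.

Section \ref{sec:not} introduces the function spaces. In Section \ref{sec:local} we state the bilinear estimates and derive the local theory, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:prelim} contains the estimates common to both regimes. The bilinear estimates are then proved in Section \ref{sec:sub} under \eqref{eq:sub} and in Section \ref{sec:crit} under \eqref{eq:crit}.

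\section{Notation and Function Spaces}\label{sec:not}

Frequencies $\lambda,\mu$ and angular frequencies $N$ range over $\{1,2,4,\dots\}$, and modulations $d$ over $2^{\mathbb Z}$. Constants may depend on $M,m,s,\sigma$ and on fixed exponents, but not on time intervals. We write $\lr{\xi}_m=(m^2+|\xi|^2)^{\frac12}$, $\mc B_\rho=\{|x|\le\rho\}$ and $\mc A_\rho=\{\rho\le|x|\le2\rho\}$. Unless indicated otherwise, $L^p$ norms of space-time functions are taken over $\RR^{1+3}$.

Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $P_{\le\lambda}=\chi(|\nabla|/\lambda)$, and let $H_{\le N}$ multiply spherical harmonics of degree $\ell$ by $\chi(\ell/N)$. The dyadic differences are $P_\lambda$ and $H_N$, with $P_1=P_{\le1}$ and $H_1=H_{\le1}$. If $\sigma=0$ we make no angular decomposition, so that only $N=1$ occurs and $H_1$ is the identity. A function \emph{has frequency $\lambda$} if its spatial Fourier support lies in the support of the symbol of $P_\lambda$. It \emph{has degree at most $N$} if it contains only spherical harmonics of degree at most $N$.

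We use the following standard facts \cite{DX}. The operators $H_{\le N}$ act on spheres by symmetric kernels which are uniformly bounded in $L^1(\sph^2)$. They commute with the Fourier transform and with radial multipliers. The degree of a product is at most the sum of the degrees. Functions of degree at most $N$ are reproduced by a kernel with $L^2(\sph^2)$ norm $O(N)$, so that
\begin{equation}\label{eq:bern}
\|f\|_{L^\infty(\sph^2)}\ls N\|f\|_{L^2(\sph^2)}.
\end{equation}

The Dirac projections have the symbols $\Pi_\pm(\xi)=\frac12\big(I\pm\lr{\xi}_M^{-1}(\gamma^0\gamma^l\xi_l+M\gamma^0)\big)$. They are bounded on $L^4$. They change degrees by at most one, and so are also bounded on $H^s_\sigma$. Put
\[
u=(\psi_+,\psi_-,z),\qquad \psi_\pm=\Pi_\pm\psi,\qquad z=\lr{\nabla}_m^{\frac12}\phi+i\lr{\nabla}_m^{-\frac12}\p_t\phi .
\]
With $\Omega=\operatorname{diag}(\lr{\nabla}_M,-\lr{\nabla}_M,\lr{\nabla}_m)$, the system \eqref{eq:DKG} becomes
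\begin{equation}\label{eq:first}
(-i\p_t+\Omega)u=F(u,u),\qquad
F(u,u')=\Big(\Pi_+(\phi\gamma^0\psi'),\ \Pi_-(\phi\gamma^0\psi'),\ \lr{\nabla}_m^{-\frac12}(\overline\psi\psi')\Big),
\end{equation}
where $\psi=\psi_++\psi_-$ and $\phi=\lr{\nabla}_m^{-\frac12}\operatorname{Re}z$. The data space $\mc H$ consists of those $u\in H^s_\sigma$ with $\psi_\pm=\Pi_\pm\psi_\pm$.

For a right continuous $g:\RR\to\CC^n$ let
\[
\|g\|_{V^2}=\sup_t|g(t)|+\sup_{t_0<\dots<t_K}\Big(\sum_k|g(t_k)-g(t_{k-1})|^2\Big)^{\frac12}.
\]
Let $\omega(\xi)$ be one of $\pm\lr{\xi}_m$, $\pm\lr{\xi}_M$. The \emph{profile} of a function $u$ is $e^{it\omega(\xi)}\widehat u(t,\xi)$. The Banach space $S=S_\omega$ consists of the functions whose profile is measurable and right continuous in $t$, and for which
\[
\|u\|_S=\big\|[u]\big\|_{L^2_\xi}<\infty,\qquad [u](\xi)=\big\|e^{it\omega(\xi)}\widehat u(t,\xi)\big\|_{V^2_t}.
\]
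Complex conjugation maps $S_\omega$ onto $S_{-\omega}$. Let $C_{\le d}$ be the space-time multiplier with symbol $\chi((\tau+\omega(\xi))/d)$, and let $C_d=C_{\le d}-C_{\le d/2}$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(i)] Bounded spatial Fourier multipliers, $H_N$, $C_{\le d}$ and multiplication by $\one_{[a,b)}(t)$ are uniformly bounded on $S$. For disjoint sets $E_k$ we have $\sum_k\|\one_{E_k}(-i\nabla)u\|_S^2\le\|u\|_S^2$.
\item[(ii)] $\|C_du\|_{L^2}+\|u-C_{\le d}u\|_{L^2}\ls d^{-\frac12}\|u\|_S$.
\item[(iii)] If $u$ has degree at most $N$ and $E$ lies in a cone of aperture $\alpha$, then $\|\one_E(-i\nabla)u\|_S\ls\alpha N\|u\|_S$.
\item[(iv)] Let $2<q<\infty$ and let $Y$ be a spatial Lebesgue norm, possibly weighted. Suppose that $\|e^{-it\omega}f\|_{L^q_tY}\le K\|f\|_{L^2}$ on a closed subspace of $L^2$ invariant under $e^{-it\omega}$. Then $\|u\|_{L^q_tY}\ls K\|u\|_S$ for all $u$ with values in that subspace.
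\item[(v)] If $G\in L^1_tL^2_x$, then
\[
\Big\|\int_{t_0}^te^{-i(t-t')\omega}G(t')\,dt'\Big\|_S\ls\sup_{\|v\|_S\le1}\Big|\int v^\dagger G\,dx\,dt\Big|\ls\|G\|_{L^1_tL^2_x}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and Minkowski's inequality, since $C_{\le d}$ convolves the profile in time with an $L^1$ kernel. For (ii), apply $\int|g(t+h)-g(t)|^2dt\le|h|\,\|g\|_{V^2}^2$ to the profile. By Minkowski's inequality the function $[u]$ satisfies \eqref{eq:bern} on spheres, which gives (iii). The $S$ norm dominates the $L^2_x$-valued $V^2$ norm of $e^{it\omega}u$. Hence (iv) is the usual transference principle, based on the embedding $V^2\subset U^q$ \cite[Section 2]{HHK}.

For (v), let $g$ be the profile of the integral, which vanishes at $t_0$, and fix a finite set of times. For each $\xi$ choose, measurably, the increasing sequence $(t_k)$ in this set which maximises $V(\xi)^2=\sum_k|g(t_k,\xi)-g(t_{k-1},\xi)|^2$. Let $v$ have the profile $\sum_k\one_{[t_{k-1},t_k)}(t)(g(t_k,\xi)-g(t_{k-1},\xi))$. Then $[v]\ls V$ and $\int v^\dagger G=(2\pi)^{-3}\|V\|_{L^2}^2$. Now let the set of times increase to $\mathbb Q$.
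\end{proof}

For a compact interval $I$, the space $\bS(I)$ consists of the $\mc H$-valued functions on $I$ whose profile is continuous in $t$ and for which
\[
\|u\|_{\bS(I)}=\Big(\sum_{\lambda,N}\lambda^{2s}N^{2\sigma}\|P_\lambda H_Nu\|_S^2\Big)^{\frac12}<\infty.
\]
Here each component is measured with the phase prescribed by $\Omega$, and the profile is kept constant outside $I$. This is a Banach space contained in $C(I,\mc H)$. Its norm is monotone in $I$, is subadditive over adjacent intervals, and controls the $2$-variation of $e^{it\Omega}u(t)$ in $\mc H$. For free solutions it is comparable to the norm of the data. Finally, put
\[
\|u\|_{\bD(I)}=\|\lr{\nabla}^{-\frac12}u\|_{L^4(I\times\RR^3)}.
\]
The Strichartz estimate \eqref{eq:cube} below and the Littlewood-Paley inequality give $\|u\|_{\bD(I)}\ls\|u\|_{\bS(I)}$.

\section{Local theory for the Dirac-Klein-Gordon system}\label{sec:local}

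\begin{definition}\label{def:sol}
A function $u\in C(I,\mc H)$ is a \emph{strong solution} on a compact interval $I$ if it is the limit in $C(I,\mc H)$ of classical solutions, that is, of solutions with $\psi,\lr{\nabla}_m^{-\frac12}z\in C^2(I,H^{\max\{10,s\}})$. A \emph{maximal $H^s_\sigma$-solution} on $I^*$ is a strong solution on every compact subinterval of $I^*$ which cannot be continued beyond $I^*$ by a strong solution agreeing with it on an overlapping interval.
\end{definition}

Given a compact interval $I$ and $t_0\in I$, we write
\[
u^L(t)=e^{-i(t-t_0)\Omega}u(t_0),\qquad \mc N(u,v)(t)=i\int_{t_0}^te^{-i(t-t')\Omega}F(u,v)(t')\,dt'.
\]
An \emph{$\bS$-solution} is a function $u\in\bS(I)$ with $u=u^L+\mc N(u,u)$. The next theorem is proved in Sections \ref{sec:sub} and \ref{sec:crit}.

\begin{theorem}\label{thm:bil}
Assume \eqref{eq:sub} or \eqref{eq:crit}. Then
\begin{equation}\label{eq:bil}
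\|\mc N(u,v)\|_{\bS(I)}\ls\|u\|_{\bS(I)}\|v\|_{\bS(I)}.
\end{equation}
Moreover, there is $\theta>0$ such that every $\bS$-solution with $\|u\|_{\bS(I)}\le B$, where $B\ge1$, satisfies
\begin{equation}\label{eq:gain}
\|u-u^L\|_{\bS(I)}\ls B^3\|u\|_{\bD(I)}^\theta,\qquad \|z-z^L\|_{\bS(I)}\ls B^3\|\psi\|_{\bD(I)}^\theta .
\end{equation}
\end{theorem}

By Bernstein's inequality, $P_\lambda F(u,u)\in L^\infty_tL^2_x$. Thus Lemma \ref{lem:S}(v) and dominated convergence show that, for an $\bS$-solution,
\begin{equation}\label{eq:cont}
\|u-u^L\|_{\bS(J)}\ \text{ depends continuously on the interval }J\ni t_0,\text{ and vanishes for }J=\{t_0\}.
\end{equation}

\begin{theorem}\label{thm:lwp}
For every $f\in\mc H$ and $t_0\in\RR$ there is a strong solution with $u(t_0)=f$ on a compact neighbourhood of $t_0$. Every strong solution is an $\bS$-solution, and two $\bS$-solutions on $I$ which agree at one time coincide.
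\end{theorem}

\begin{proof}
Call $g\in\mc H$ regular if it has bounded Fourier support and finite degree. Such data are dense. For large $N$ we have
\[
H_N(ab)=H_N\big((a-H_{\le N/16}a)\,b\big)+H_N\big(H_{\le N/16}a\,(b-H_{\le N/16}b)\big).
\]
It follows that $H^s_\sigma\cap L^\infty$ is an algebra, and that multiplication by a regular free wave is bounded on $H^s_\sigma$, uniformly in time. (For $\sigma=0$ both facts are classical.)

Let $u^L$ be the free wave with data $f$. If $f$ is regular, Lemma \ref{lem:S}(v) shows that the operators $\mc N(u^L,\cdot)$ and $\mc N(\cdot,u^L)$ on $\bS(I)$ have norm $O_f(|I|)$. By density and \eqref{eq:bil}, their norms tend to zero with $|I|$ for every $f$. Hence we can fix $r>0$, and then a neighbourhood $I$ of $t_0$, such that $\|\mc N(u^L,u^L)\|_{\bS(I)}\le r/4$ and
\begin{equation}\label{eq:contr}
\|\mc N(u,v)\|_{\bS(I)}+\|\mc N(v,u')\|_{\bS(I)}\le\tfrac14\|v\|_{\bS(I)}
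\end{equation}
for all $u,u'$ within distance $r$ of $u^L$. For all data $g$ near $f$, the contraction principle now gives an $\bS$-solution in this ball, and it is Lipschitz in $g$. The same holds on subintervals containing $t_0$. Together with \eqref{eq:cont}, this proves local, and hence global, uniqueness of $\bS$-solutions.

If $g$ is regular, differentiate the Picard iteration in $x$. The terms of highest order are absorbed by \eqref{eq:contr}, and the others are bounded by \eqref{eq:bil} and induction on the order. So every spatial derivative of the iterates is bounded in $\bS(I)$, and the solution is classical. Approximating $f$ by regular data, we see that the solution with data $f$ is strong.

Finally, let $u$ be a strong solution and let $u_n$ be the classical approximations. By the algebra property $F(u_n,u_n)\in L^\infty_tH^s_\sigma$, so $u_n$ is an $\bS$-solution. Apply the construction above with $f=u(t_0)$. For large $n$, uniqueness identifies $u_n$ near $t_0$ with the solution constructed from $u_n(t_0)$. Letting $n\to\infty$ shows that $u$ is an $\bS$-solution near $t_0$, and $t_0$ was arbitrary.
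\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By time reversal it suffices to consider $t\uparrow t^*=\sup I^*$. Let $E=\sup_{I^*}\|u(t)\|_{\mc H}$, and choose $B=B(E)\ge1$ so that free waves with data of size $E$ have $\bS$ norm at most $B$. By Theorem \ref{thm:lwp}, \eqref{eq:gain} and \eqref{eq:cont}, there is $\eta=\eta(E)>0$ such that $\|u\|_{\bD(J)}\le\eta$ implies $\|u\|_{\bS(J)}\le2B$, for every compact interval $J\subset I^*$. Subdividing $J$, we obtain for every $L$ that
\begin{equation}\label{eq:control}
\|u\|_{\bD(J)}\le L\quad\Longrightarrow\quad\|u\|_{\bS(J)}\le C(E,L).
\end{equation}

We claim that $\|z\|_{\bD([t_0,t^*))}$ is finite for some $t_0<t^*$. Choose $L=L(E)$ so that free waves with data of size $E$ have $\bD$ norm at most $L-1$. Given $0<\kappa<1$, choose $t_0$ with $\|\psi\|_{\bD([t_0,t^*))}\le\kappa$. If the claim fails, there is $J=[t_0,t_1]$ with $\|z\|_{\bD(J)}=L$. By \eqref{eq:control}, $\|u\|_{\bS(J)}$ is bounded in terms of $E$ alone. The second estimate in \eqref{eq:gain} then gives
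\[
L\le\|z^L\|_{\bD(J)}+\|z-z^L\|_{\bD(J)}\le L-1+C(E)\kappa^\theta,
\]
which is false for small $\kappa$.

The claim and \eqref{eq:control} bound $\|u\|_{\bS([t_0,t])}$ uniformly in $t<t^*$. Therefore $e^{it\Omega}u(t)$ has finite $2$-variation in $\mc H$, and so converges as $t\uparrow t^*$. If $t^*$ were finite, $u$ would extend to an $\bS$-solution on $[t_0,t^*]$. By Theorem \ref{thm:lwp}, the strong solution with data $u(t^*)$ would then continue $u$, contradicting maximality. Hence $t^*=\infty$, and the convergence just proved is the scattering statement.\qed

\section{Further Notation and Preliminary Results}\label{sec:prelim}

\subsection{Linear estimates}
Fix a small $c'>0$ depending only on the masses. We call a function \emph{fast} if its Fourier transform vanishes for $|\xi|<c'$. Functions of frequency at least $2$ are fast.

\begin{lemma}\label{lem:lin}
Let $u\in S$ have frequency $\lambda$, and let $2<q<\infty$. Then
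\begin{align}
\|u\|_{L^4}&\ls(\nu\lambda)^{\frac14}\|u\|_S&&\text{if $\widehat u$ is supported in a cube of side $1\le\nu\ls\lambda$},\label{eq:cube}\\
\|u\|_{L^q_tL^r_x}&\ls\lambda\|u\|_S&&\text{if }\tfrac2q+\tfrac3r=\tfrac32,\label{eq:KG}\\
\|u\|_{L^q_tL^2(\mc B_\rho)}&\ls\rho^{\frac1q}\|u\|_S&&\text{if $u$ is fast},\label{eq:LE}\\
\big\||x|u\big\|_{L^4_tL^\infty_x}&\ls N^3\lambda\|u\|_S&&\text{if $u$ has degree at most $N$},\label{eq:weight}\\
\|C_{\le d}u\|_{L^4}&\ls(1+\lambda/d)^2\|u\|_{L^4}.\label{eq:CL4}
\end{align}
In particular, $\|u\|_{L^4}\ls\lambda^{\frac12}\|u\|_S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:S}(iv), the first four bounds need only be checked for $u=e^{-it\omega}f$. Then \eqref{eq:cube} is the Klainerman-Tataru estimate \cite{KT}, in the Klein-Gordon form of \cite[Lemma 3.1]{BH}. The bound \eqref{eq:KG} is the Klein-Gordon Strichartz estimate \cite{MNO}, with the factor $\lambda^{5/(3q)}$ rounded up.

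For \eqref{eq:LE}, split $\widehat f$ into the regions $\pm\xi_l\ge|\xi|/2$, on which $|\p_l\omega|\gtrsim1$. Changing variables from $\xi_l$ to $\omega$ and applying Plancherel's theorem, we bound the $L^2$ norm of $u$ on each hyperplane $x_l=\text{const}$ by $\|f\|_{L^2}$. This gives the case $q=2$, and we interpolate with $L^\infty_tL^2_x$.

For \eqref{eq:weight}, first let $\widehat f(r\vartheta)=a(r)Y(\vartheta)$, with $Y$ a normalised spherical harmonic of degree $\ell\le N$. By the Funk-Hecke formula, $u$ is a constant multiple of
\[
Y\big(\tfrac x{|x|}\big)\int_0^\infty\int_{-1}^1e^{ir|x|y-it\omega(r)}L_\ell(y)\,dy\ a(r)r^2\,dr,
\]
where $L_\ell$ is the Legendre polynomial. We have $|Y|\ls N^{\frac12}$, and $\one_{[-1,1]}L_\ell$ has total variation at most $2\ell+2$. Integration by parts in $y$ therefore gives
\[
|x||u(t,x)|\ls N^{\frac32}\sup_{y\in\RR}\Big|\int_0^\infty e^{iry-it\omega(r)}a(r)r\,dr\Big|.
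\]
Since $|\omega''(r)|\gtrsim\lambda^{-3}$ for $|r|\ls\lambda$, van der Corput's lemma and the $TT^*$ argument bound the $L^4_t$ norm of the supremum by $\lambda^{\frac34}\|ra\|_{L^2(dr)}$. Now sum over the $O(N^2)$ harmonics by Cauchy-Schwarz.

Finally, $C_{\le d}u(t)=\int d\,\check\chi(dh)\,e^{-ih\omega}u(t-h)\,dh$. At frequency $\lambda$, the operator $e^{-ih\omega}$ has a kernel with $L^1$ norm $O((1+\lambda|h|)^2)$, as one sees from two derivatives of the rescaled symbol. This gives \eqref{eq:CL4}.
\end{proof}

\subsection{The trilinear form}\label{ssec:form}
Let $m_0=m$ and $m_1=m_2=M$. Fix signs $\iota_j$, and put $\omega_j(\xi)=\iota_j\lr{\xi}_{m_j}$. Let $u_0\in S_{\omega_0}$ be a scalar function and, for $j=1,2$, let $u_j=\Pi_{\iota_j}u_j\in S_{\omega_j}$ be spinors. We assume that $u_j\neq0$ has frequency $\lambda_j$, and that one of the three functions has compact support in time. Define
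\[
T=T(u_0,u_1,u_2)=\int u_0\,u_1^\dagger\gamma^0u_2\,dx\,dt,\qquad
\bA=\lambda_0^{\frac12}\prod_j\|u_j\|_S,\qquad
\delta=\min_j\frac{\|u_j\|_{L^4}}{\lambda_j^{1/2}\|u_j\|_S}\ls1 .
\]
Write $\lambda=\min_j\lambda_j$ and $\mu=\max_j\lambda_j$. We may assume that the two largest frequencies are comparable, since otherwise $T=0$.

Theorem \ref{thm:bil} reduces to estimates for $T$ as follows. Expand the inputs $u,v$ into dyadic pieces with parameters $(\lambda',N')$ and $(\lambda'',N'')$, and estimate $\|P_{\lambda_3}H_{N_3}\mc N(u,v)\|_S$ by Lemma \ref{lem:S}(v). Each pair of pieces contributes boundedly many terms $\lambda_0^{-\frac12}|T|$. Two factors of $T$ come from the input pieces. The third comes from $P_{\lambda_3}H_{N_3}g$, where $\|g\|_S\ls1$ and $g$ is supported in $I$ in time. The factors are obtained by applying $\Pi_\pm$, $\lambda_0^{\frac12}\lr{\nabla}_m^{-\frac12}$ and complex conjugation. Consequently:
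\begin{itemize}
\item $\lambda_0^{-\frac12}\bA$ is bounded by a constant times the product of the $S$ norms of the input pieces;
\item the term vanishes unless $\lambda_3\ls\max\{\lambda',\lambda''\}$ and $N_3\ls\max\{N',N''\}$;
\item an input piece may be cut off to $I$. The factor coming from $u$ then has $L^4$ norm $\ls(\lambda')^{\frac12}\|u\|_{\bD(I)}$, and $\|u\|_{\bD(I)}$ can be replaced by $\|\psi\|_{\bD(I)}$ if this factor is a spinor.
\end{itemize}

Next we decompose in modulation. Let $T_{\le d}=T(C_{\le d}u_0,C_{\le d}u_1,C_{\le d}u_2)$. Then $T_{\le d}-T_{\le d/2}=\sum_{k=0}^2T_{d,k}$, where in $T_{d,k}$ the factor $u_k$ carries $C_d$ and the other two carry $C_{\le d}$ or $C_{\le d/2}$. By Lemma \ref{lem:S}(ii) and the $L^4$ bound, $T_{\le d}\to T$ as $d\to\infty$. One factor belongs to $L^2$, so also $T_{\le d}\to0$ as $d\to0$. The frequencies $\xi_j$ which contribute to $T_{\le d}$ or $T_{d,k}$ satisfy
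\begin{equation}\label{eq:Phi}
\xi_1=\xi_0+\xi_2,\qquad |\Phi|\le10d,\qquad\text{where }\Phi=\omega_0(\xi_0)-\omega_1(\xi_1)+\omega_2(\xi_2).
\end{equation}
We describe this set in terms of the unit vectors
\[
n_j=n_j(\xi_j)=\frac{(m_j,\iota_j\xi_j)}{\lr{\xi_j}_{m_j}}\in\sph^3 .
\]
Put $d_0=c/\lambda$, where $c$ is a small dyadic number depending only on the masses.

\begin{lemma}\label{lem:geo}
Suppose that $\lr{\xi_j}\approx\lambda_j$ and that \eqref{eq:Phi} holds.
\begin{enumerate}
\item[(i)] If $d\le d_0$, then $m\ge2M$, $\iota_0=\iota_1=-\iota_2$, and $\mu\ls\lambda$ with a constant independent of $c$.
\item[(ii)] If $d\ge d_0$ or $m=2M$, then $\lambda_i\lambda_j|n_i-n_j|^2\ls d(d+\lambda_k)$ whenever $\{i,j,k\}=\{0,1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_j=\lr{\xi_j}_{m_j}$, $(e_0,e_1,e_2)=(\iota_0,-\iota_1,\iota_2)$ and $p_j=e_j(E_j,\iota_j\xi_j)$. These vectors have Minkowski lengths $m_j$, and their sum is $(\Phi,0)$.

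For (i), subtract $(\Phi,0)$ from the vector of lowest frequency. This changes its length by $O(c)$ and preserves its time orientation. We now have three timelike vectors with sum zero. One of them is oriented oppositely to the other two, and by the reverse triangle inequality its length is at least the sum of their lengths. For small $c$ this is possible only if it is $p_0$ and $m\ge2M$. The Minkowski products of the three vectors are determined by their lengths, hence bounded. On the other hand $|p_i\cdot p_j|\ge|p_i^0|(|p_j^0|-|\xi_j|)\gtrsim\lambda_i/\lambda_j$. Thus $\mu\ls\lambda$.

For (ii), note that $p_i\cdot p_j=e_ie_j(m_im_j+\frac12E_iE_j|n_i-n_j|^2)$. Squaring $p_i+p_j=(\Phi,0)-p_k$ gives
\[
e_ie_jE_iE_j|n_i-n_j|^2=\Phi(\Phi-2e_kE_k)+m_k^2-(m_i+e_ie_jm_j)^2 .
\]
The mass term is $O(d\lambda_k)$ if $d\ge d_0$. If $d\le d_0$ and $m=2M$, it vanishes by (i).
\end{proof}

The next lemma turns an estimate for scalar functions into one for spinors, and records the gains from the null structure and from angular regularity. We divide $\sph^3$ by a grid of side $\alpha$ in $\RR^4$, and call the preimages of the pieces under $n_j$ the \emph{$\alpha$-cells}.

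\begin{lemma}\label{lem:null}
Let $v_j$ have the same signs, frequencies and polarisation as $u_j$, let $w=w(x)$ be bounded, and let $0<\alpha,\beta\ls1$. Suppose that
\[
\Big|\int wf_0\overline{f_1}f_2\,dx\,dt\Big|\le K\prod_j\|f_j\|_S
\]
for all scalar functions $f_j$ obtained from $v_j$ by bounded spatial Fourier multipliers. Suppose also that only frequencies with $|n_1-n_2|\ls\beta$ and $\max_{i,j}|n_i-n_j|\ls\alpha$ contribute to these integrals, and that $\iota_1\ne\iota_2$ or $\beta^2\lambda_1\lambda_2\gtrsim1$. Then
\[
\Big|\int w\,v_0v_1^\dagger\gamma^0v_2\,dx\,dt\Big|\ls\beta K\prod_j\|v_j\|_S .
\]
If some $v_j$ has degree at most $N$ and frequency at least $2$, the right side can be multiplied by $\alpha N$.
\end{lemma}

\begin{proof}
Localise $v_1$ and $v_2$ to $\beta$-cells. Each cell interacts with $O(1)$ others. On an interacting pair, $n_1$ and $n_2$ lie within $O(\beta)$ of a fixed $n=(n^0,\dots,n^3)\in\sph^3$. Hence $\Pi_{\iota_j}(\xi_j)=Q_j+O(\beta)$, where
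\[
Q_j=\tfrac12\Big(I+\iota_jn^0\gamma^0+\sum_{l=1}^3n^l\gamma^0\gamma^l\Big)
\]
are orthogonal projections. The anticommutation relations give $Q_1\gamma^0Q_2=\frac12(\iota_1+\iota_2)n^0Q_1$. This is $O(\beta)$, because $n^0\ls\beta+(\lambda_1\lambda_2)^{-\frac12}$. On the pair of cells we have
\[
v_1^\dagger\gamma^0v_2=\big((\Pi_{\iota_1}-Q_1)v_1\big)^\dagger\gamma^0v_2+(Q_1v_1)^\dagger\gamma^0(\Pi_{\iota_2}-Q_2)v_2+v_1^\dagger Q_1\gamma^0Q_2v_2,
\]
and each term contains a multiplier of size $O(\beta)$. Apply the hypothesis, and sum over the cells by Cauchy-Schwarz and Lemma \ref{lem:S}(i).

For the last assertion, localise all three functions to $\alpha$-cells and apply the bound just proved to each interacting triple. The part of an $\alpha$-cell in $\{|\xi|\ge1\}$ lies in a cone of aperture $O(\alpha)$. We use Lemma \ref{lem:S}(iii) on the factor of degree at most $N$, and Cauchy-Schwarz on the other two.
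\end{proof}

\begin{lemma}\label{lem:dyadic}
Suppose that $d>d_0$ or $m=2M$, and put
\[
\beta=\min\Big\{1,\frac{d(d+\lambda_0)}{\lambda_1\lambda_2}\Big\}^{\frac12},\qquad h=\Big(\frac{\lambda\mu}{d\lambda_0}\Big)^{\frac12}.
\]
Then
\begin{align}
|T_{d,k}|&\ls\beta h\,(\lambda/\lambda_k)^{\frac14}\bA,\label{eq:basic}\\
|T_{d,k}|&\ls\mu^3(1+\mu/d)^3\delta^{\frac25}\bA.\label{eq:crude}
\end{align}
Moreover,
\begin{equation}\label{eq:bh}
\beta h\ls(1+d/\mu)^{-\frac12},\qquad\sum_{d>d_0}\beta h\ls\log(2\lambda),\qquad\beta h^2\ls(1+\lambda/d)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_j$ be scalar functions obtained from the factors of $T_{d,k}$ by spatial multipliers. Decompose the two of higher frequency into cubes of side $\lambda$, so that each cube interacts with $O(1)$ others. We estimate $f_k$ in $L^2$ by Lemma \ref{lem:S}(ii), and the other two factors in $L^4$ by \eqref{eq:cube}. Summing over the cubes by Cauchy-Schwarz, we obtain the scalar hypothesis of Lemma \ref{lem:null} with $w=1$ and
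\[
K\approx d^{-\frac12}\prod_{j\ne k}(\lambda\lambda_j)^{\frac14}\approx\lambda_0^{\frac12}h\,(\lambda/\lambda_k)^{\frac14}.
\]
The remaining hypotheses hold by Lemma \ref{lem:geo}, with $\beta$ as above and $\alpha=\min\{1,d/\lambda\}^{\frac12}$. This proves \eqref{eq:basic}.

For \eqref{eq:crude}, let $i$ attain the minimum in the definition of $\delta$. If $i\ne k$, use H\"older's inequality in $L^2\times L^4\times L^4$ together with \eqref{eq:CL4}. If $i=k$, estimate the other two factors in $L^{\frac{10}3}$ by \eqref{eq:KG}, and use $\|C_du_k\|_{L^{5/2}}\le\|C_du_k\|_{L^2}^{3/5}\|C_du_k\|_{L^4}^{2/5}$ and \eqref{eq:CL4}.

To check \eqref{eq:bh}, observe that one of the following two cases occurs:
\begin{align*}
&\lambda_0\approx\mu,&&\beta\approx\min\{1,d/\lambda\}^{\frac12},&&h\approx(\lambda/d)^{\frac12};\\
&\lambda_0=\lambda,&&\beta\approx\min\{1,d(d+\lambda)/\mu^2\}^{\frac12},&&h=(\mu/d)^{\frac12}.
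\end{align*}
Accordingly, $\beta h\approx\min\{1,\lambda/d\}^{\frac12}$ or $\beta h\approx\min\{(d+\lambda)/\mu,\mu/d\}^{\frac12}$, and all three bounds follow.
\end{proof}

\section{Multilinear Estimates in the subcritical case}\label{sec:sub}

\begin{theorem}\label{thm:sub}
Let $2M>m$. Then $|T|\ls\log(2\lambda)\bA$. If a factor of frequency $\lambda$ is a free wave, then
\begin{equation}\label{eq:free}
|T|\ls\log(2\lambda)(\lambda/\mu)^{\frac14}\bA.
\end{equation}
For every $\eps>0$ there is $\theta\in(0,\frac14]$ such that, in all cases,
\begin{equation}\label{eq:lossy}
|T|\ls\mu^\eps\delta^\theta\bA .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:geo}(i) we have $T=\sum_{d>d_0}\sum_kT_{d,k}$. The first bound follows from \eqref{eq:basic} and \eqref{eq:bh}. So does \eqref{eq:free}, because $C_d$ annihilates free waves and the other two factors have frequency comparable to $\mu$. For $d>d_0$ and $0<t<\frac12$, a geometric mean of \eqref{eq:basic} and \eqref{eq:crude} gives $|T_{d,k}|\ls(1+d/\mu)^{-\frac14}(\mu^9\delta^{\frac25})^t\bA$. Summing in $d$ and taking $t$ small, we get \eqref{eq:lossy}.
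\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bil} under \eqref{eq:sub}]
We use the reduction of Subsection \ref{ssec:form}. By symmetry, consider the terms with $\lambda'\le\lambda''$. By the first bound in Theorem \ref{thm:sub}, their contribution to $\lambda_3^s\|P_{\lambda_3}\mc N(u,v)\|_S$ is at most a constant times
\begin{equation}\label{eq:sumsub}
\sum_{\lambda''\gtrsim\lambda_3}(\lambda_3/\lambda'')^s\,(\lambda'')^s\|P_{\lambda''}v\|_S\sum_{\lambda'\le\lambda''}\log(2\lambda')\|P_{\lambda'}u\|_S .
\end{equation}
The inner sum is $O(\|u\|_{\bS(I)})$, so \eqref{eq:bil} follows from Schur's test.

Now let $u$ be an $\bS$-solution with $\|u\|_{\bS(I)}\le B$, and put $\eta=\|\psi\|_{\bD(I)}/B\ls1$. Every term of $\mc N(u,u)$ has a spinor among its inputs. By \eqref{eq:lossy} with $\eps=s/8$, each term is therefore $O\big(B^2\eta^\theta(\lambda'')^{-5s/8}\big)$. Summing, we obtain smallness in a weaker norm:
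\begin{equation}\label{eq:weak}
\|P_{\lambda_3}(u-u^L)\|_S\ls B^2\eta^\theta\lambda_3^{-s/2}.
\end{equation}
To recover the full regularity, let $K$ be large and split $\mc N(u,u)$ into three parts.
\begin{itemize}
\item The terms with $\lambda''\le K$ have $\bS(I)$ norm $O(K^sB^2\eta^\theta)$, by the bound just used.
\item The terms with $\lambda''>K$ and $\lambda'>K^{\frac12}$ contribute $O(K^{-s/4}B^2)$, by \eqref{eq:sumsub}.
\item If $\lambda''>K$ and $\lambda'\le K^{\frac12}$, then $\lambda'$ is the lowest frequency. Write this input as $u^L+(u-u^L)$. The first summand contributes $O(K^{-\frac18}B^2)$ by \eqref{eq:free}. The second contributes $O(B^3\eta^\theta)$ by \eqref{eq:sumsub} and \eqref{eq:weak}.
\end{itemize}
Taking $K$ to be a large constant times $\eta^{-\theta/(2s)}$, we find $\|u-u^L\|_{\bS(I)}\ls B^3\eta^{\theta'}$ for some $\theta'>0$. This implies both estimates in \eqref{eq:gain}.
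\end{proof}

\section{Multilinear Estimates in the critical case}\label{sec:crit}

\begin{theorem}\label{thm:crit}
Let $M,m>0$, and suppose that one of the functions $u_j$ has degree at most $N$. For every $\eps>0$ there is $\theta\in(0,\frac12]$ such that
\begin{equation}\label{eq:tricrit}
|T|\ls N^\eps(\lambda/\mu)^\theta\delta^\theta\bA .
\end{equation}
\end{theorem}

We refer to the factor of degree at most $N$ as the \emph{regular} one. If $m\le2M$, then $T$ is a sum of terms $T_{d,k}$ covered by Lemma \ref{lem:dyadic}. These are treated in Subsection \ref{ssec:dyadic}. If $m>2M$, there remains the resonant term $T_{\le d_0}$, which is treated in Subsection \ref{ssec:res}.

\subsection{The dyadic terms}\label{ssec:dyadic}
We first estimate the part of the interaction which takes place far from the origin.

\begin{lemma}\label{lem:far}
Let $v_j\in S$ have frequency $\lambda_j$, with $\lambda_j\ge2$ for $j\ne k$, and let one of the three have degree at most $N$. Then, for $\rho\gtrsim\lambda^{-1}$,
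\[
\int_{|x|\ge\rho}|v_0||v_1||v_2|\,dx\,dt\ls N\mu^{\frac12}\rho^{-\frac12}\|v_k\|_{L^2}\prod_{j\ne k}\|v_j\|_S .
\]
\end{lemma}

\begin{proof}
For the regular factor $v_i$, the bound \eqref{eq:bern} and Sobolev's inequality in the radial variable give
\[
\|v_i(t)\|_{L^\infty(\mc A_\rho)}\ls N\lambda_i^{\frac12}\rho^{-1}\Big(\|v_i(t)\|_{L^2(\mc A_\rho)}+\lambda_i^{-1}\|\nabla v_i(t)\|_{L^2(\mc A_\rho)}\Big).
\]
Estimate the other two factors in $L^2(\mc A_\rho)$. In time, place the factor with index $k$ in $L^2_t$ and the others in $L^4_t$. By \eqref{eq:LE}, each of the latter costs $\rho^{\frac14}$. This proves the bound on $\mc A_\rho$, and we sum over dyadic annuli.
\end{proof}

Let $d>d_0$ or $m=2M$. Denote the three factors of $T_{d,k}$ by $v_j$, and put
\[
X=1+\lambda/d,\qquad Y=\mu/\lambda,\qquad Z=1+d/\mu .
\]
We claim that $|T_{d,k}|/\bA$ is bounded by a constant times each of
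\begin{equation}\label{eq:four}
Z^{-\frac12},\qquad NX^{-\frac14},\qquad(NX)^{\frac14}Y^{-\frac18},\qquad(NXY)^6\delta^{\frac25}.
\end{equation}
The first bound is contained in Lemma \ref{lem:dyadic}.

\emph{The second bound.} We may assume that $d\le\lambda$, so that $\alpha\approx X^{-\frac12}$ in the proof of \eqref{eq:basic}. If the regular factor has frequency at least $2$, Lemma \ref{lem:null} improves \eqref{eq:basic} by $\alpha N$. Otherwise $\lambda=1$. The bound is then trivial unless $d\le d_0$, in which case $\mu\ls1$. Localise all three factors to $\alpha$-cells, which now have diameter $O(\alpha)$. On such a cell, Bernstein's inequality and \eqref{eq:KG} give
\[
\|f\|_{L^4}\ls\alpha^{\frac14}\|f\|_{L^4_tL^3_x}\ls\alpha^{\frac14}\|f\|_S .
\]
Using this in place of \eqref{eq:cube}, and summing over the cells by Cauchy-Schwarz, we improve \eqref{eq:basic} by $\alpha^{\frac12}$.

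\emph{The third bound.} If $\lambda_k\approx\mu$, it follows from \eqref{eq:basic}. So let $\lambda_k=\lambda\ll\mu$. By Bernstein's inequality and \eqref{eq:LE},
\[
\int_{|x|\le\rho}|v_0||v_1||v_2|\le\|v_k\|_{L^2_tL^\infty_x}\prod_{j\ne k}\|v_j\|_{L^4_tL^2(\mc B_\rho)}\ls\lambda^{\frac32}\rho^{\frac12}\|v_k\|_{L^2}\prod_{j\ne k}\|v_j\|_S .
\]
Add the bound of Lemma \ref{lem:far}, with $\rho=N\mu^{\frac12}\lambda^{-\frac32}$. This yields
\[
|T_{d,k}|\ls N^{\frac12}\lambda^{\frac34}\mu^{\frac14}d^{-\frac12}\prod_j\|u_j\|_S=N^{\frac12}Y^{-\frac14}h\,\bA .
\]
The geometric mean of this and \eqref{eq:basic} is $N^{\frac14}Y^{-\frac18}(\beta h^2)^{\frac12}\bA$, and we conclude by \eqref{eq:bh}.

\emph{The fourth bound.} For $\lambda=1$ it follows from \eqref{eq:crude}. Let $\lambda\ge2$, and let $i$ attain the minimum in the definition of $\delta$. By Bernstein's inequality, \eqref{eq:CL4} and \eqref{eq:LE},
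\[
\int_{|x|\le\rho}|v_0||v_1||v_2|\le\|v_i\|_{L^4_tL^\infty_x}\prod_{j\ne i}\|v_j\|_{L^{8/3}_tL^2(\mc B_\rho)}\ls(XY)^2\mu^{\frac54}\rho^{\frac34}\delta\prod_j\|u_j\|_S .
\]
Add the bound of Lemma \ref{lem:far}, with $\rho=\lambda^{-1}\delta^{-\frac45}$, and use $\mu\le Y\lambda_0$.

We now take the geometric mean of the bounds \eqref{eq:four}. The second, third and fourth receive the weights $t$, $t/2$ and $t/200$, where $t>0$ is small, and the first receives the rest. The result is
\[
|T_{d,k}|\ls N^{2t}(XYZ)^{-t/40}\delta^{t/500}\bA .
\]
Since $\sum_d(XZ)^{-t/40}\ls\log(2Y)$, the sum of these terms satisfies \eqref{eq:tricrit}.

\subsection{The resonant term}\label{ssec:res}
Let $m>2M$. We begin with the convolution estimate. In the following lemma, $|p|$ is the Minkowski length of a forward timelike vector $p$, and $\delta_0$ is the Dirac mass.

\begin{lemma}\label{lem:conv}
Let $G_j\ge0$ be supported on forward timelike vectors with $\big||p|-m_j\big|\le\eps_j$, where the $\eps_j$ are sufficiently small in terms of $m$ and $M$. Then
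\[
\iint G_0(p_1+p_2)G_1(p_1)G_2(p_2)\,dp_1dp_2\ls\prod_j\eps_j^{\frac12}\|G_j\|_{L^2(\RR^{1+3})}.
\]
\end{lemma}

\begin{proof}
Let $\HH=\{|y|=1\}$ be hyperbolic space, so that $y\cdot y'=\cosh\dist(y,y')$. For $r$ in a compact subset of $(0,\infty)$ and $f,g\ge0$ we have
\begin{equation}\label{eq:mean}
\iint f(y)g(y')\,\delta_0\big(\dist(y,y')-r\big)\,dy\,dy'\ls\|f\|_{L^{4/3}(\HH)}\|g\|_{L^{4/3}(\HH)}.
\end{equation}
We recall the classical proof. Take $\vartheta\in C_c^\infty(0,\infty)$ equal to $1$ near the values of $r$, and consider the operators with kernel $k_\zeta(\dist(y,y'))$, where
\[
k_\zeta(\rho)=e^{\zeta^2}\vartheta(\rho)\frac{(\rho-r)_+^{\zeta-1}}{\Gamma(\zeta)} .
\]
For $\operatorname{Re}\zeta=1$ the kernel is uniformly bounded. By the Plancherel theorem on $\HH$ \cite{Hel}, the operator norm on $L^2(\HH)$ equals
\[
4\pi\sup_{\tau>0}\Big|\int k_\zeta(\rho)\sinh\rho\,\frac{\sin\tau\rho}{\tau}\,d\rho\Big|.
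\]
This is uniformly bounded for $\operatorname{Re}\zeta=-1$, since the compactly supported distribution $k_\zeta\sinh$ then has Fourier transform $O(1+|\tau|)$. As $k_0=\delta_0(\rho-r)$, Stein's interpolation theorem gives \eqref{eq:mean}.

Now fix $a_j$ close to $m_j$, and consider on $\HH^3=\HH\times\HH\times\HH$ the measure
\[
d\nu=\delta_0(a_0y_0-a_1y_1-a_2y_2)\,dy_0\,dy_1\,dy_2 .
\]
We use polar coordinates $p=ay$, $dp=a^3da\,dy$. Integrating out $y_k$ leaves at most $a_k^{-3}\delta_0(|p|-a_k)\,dy_i\,dy_j$, where $|p|^2=a_i^2+a_j^2\pm2a_ia_j\cosh\dist(y_i,y_j)$, with the plus sign exactly when $k=0$. Since $a_0-a_1-a_2$ is bounded below, the equation $|p|=a_k$ has a simple root $\dist(y_i,y_j)=r_k$ in a fixed compact subset of $(0,\infty)$. Thus \eqref{eq:mean} applies to each of the three marginals of $\nu$ on $\HH\times\HH$. Writing $g_0g_1g_2=\prod_{i<j}(g_ig_j)^{\frac12}$ and using H\"older's inequality, we find
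\[
\int g_0(y_0)g_1(y_1)g_2(y_2)\,d\nu\le\prod_{i<j}\Big(\int(g_ig_j)^{\frac32}d\nu\Big)^{\frac13}\ls\prod_j\big\|g_j^{3/2}\big\|_{L^{4/3}(\HH)}^{\frac23}=\prod_j\|g_j\|_{L^2(\HH)} .
\]
Apply this with $g_j=G_j(a_j\,\cdot)$, integrate against $\prod_ja_j^3\,da_j$, and use Cauchy-Schwarz in each $a_j$.
\end{proof}

We turn to $T_{\le d_0}$. By Lemma \ref{lem:geo} we may assume that $\mu\approx\lambda$ and $\iota_0=\iota_1=-\iota_2$. With a smooth radial multiplier, split each $C_{\le d_0}u_j$ into a fast part and a \emph{slow} part supported in $\{|\xi|\le2c'\}$. If two frequencies are at most $2c'$, then $|\Phi|\ge m-2M-O(c')>10d_0$. Terms with two slow factors therefore vanish. It remains to estimate $T(v_0,v_1,v_2)$, where each $v_j$ is one of the two parts of $C_{\le d_0}u_j$ and at most one is slow. Below, $C$ denotes fixed constants.

\emph{Step 1: decay away from the origin.} We claim that
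\begin{equation}\label{eq:decay}
\int\lr{x}^{\frac1{15}}|v_0||v_1||v_2|\,dx\,dt\ls(N\lambda)^C\bA .
\end{equation}
On $\mc B_1$, use \eqref{eq:KG} with $q=3$. Now let $\rho\ge1$, let $v_i$ be the regular factor, and let $v_j,v_k$ be the other two. If both of these are fast, then \eqref{eq:weight} and \eqref{eq:LE} bound the unweighted integral over $\RR\times\mc A_\rho$ by
\[
\|v_i\|_{L^4_tL^\infty(\mc A_\rho)}\|v_j\|_{L^{8/3}_tL^2(\mc A_\rho)}\|v_k\|_{L^{8/3}_tL^2(\mc A_\rho)}\ls(N\lambda)^C\rho^{-1+\frac34}\bA .
\]
If $v_k$ is slow, then $v_i$ and $v_j$ are fast. Using also \eqref{eq:KG}, we bound the same integral by
\[
\|v_i\|_{L^4_tL^\infty(\mc A_\rho)}^{\frac23}\|v_i\|_{L^{16/7}_tL^2(\mc A_\rho)}^{\frac13}\|v_j\|_{L^{16/7}_tL^2(\mc A_\rho)}\|v_k\|_{L^4_tL^3_x}\ls(N\lambda)^C\rho^{-\frac23+\frac7{12}}\bA .
\]
In both cases we gain at least $\rho^{-\frac1{12}}$, and \eqref{eq:decay} follows.

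Next, $\lr{x}^{-\frac{14}{15}}\in L^4(\RR^3)$. Estimate the factor which defines $\delta$ in $L^4$ by \eqref{eq:CL4}, and the other two in $L^{8/3}_tL^4_x$ by \eqref{eq:KG}. This gives $\int\lr{x}^{-\frac{14}{15}}|v_0||v_1||v_2|\ls\lambda^C\delta\bA$. By H\"older's inequality and \eqref{eq:decay},
\begin{equation}\label{eq:rescrude}
|T(v_0,v_1,v_2)|\ls(N\lambda)^C\delta^{\frac1{15}}\bA .
\end{equation}

\emph{Step 2: the region $|x|\ls R$.} Let $R\ge1/d_0$ be dyadic. Fix a real Schwartz function $W$ on $\RR^{1+3}$ with Fourier support in the unit ball and $\int W(t,0)^3dt=1$. Put
\[
W_a(t,x)=W(t/R-a,x/R),\qquad w(x)=\int_\RR W_a(t,x)^3\,da .
\]
Then $\widehat w$ is supported in $\{|\xi|\le3/R\}$, and $|1-w(x)|\ls\min\{1,|x|/R\}$. Let $f_j$ be scalar functions obtained from $v_j$ by bounded spatial multipliers. We claim that, for every $2<q<\infty$,
\begin{equation}\label{eq:near}
\Big|\int wf_0\overline{f_1}f_2\,dx\,dt\Big|\ls\lambda^{\frac32}R^{\frac2q}\prod_j\|f_j\|_S .
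\end{equation}

Write $f_j=\sum_{1/R\le d\le2d_0}f_{j,d}$, with $f_{j,1/R}=C_{\le1/R}f_j$ and $f_{j,d}=C_df_j$ otherwise. There are $O(\log R)$ terms. The space-time Fourier transform of $W_af_{j,d}$ is supported where $|\tau+\omega_j(\xi)|\le4d$. On this support the Minkowski length of $(\tau,\xi)$ is $m_j+O(\lambda d)$, and $\lambda d\le2c$. Because $\iota_0=\iota_1=-\iota_2$, the forward vectors $p_j=-\iota_j(\tau_j,\xi_j)$ interact only when $p_0=p_1+p_2$. Plancherel's theorem and Lemma \ref{lem:conv} therefore give
\begin{equation}\label{eq:cubes}
\Big|\int wf_0\overline{f_1}f_2\,dx\,dt\Big|\ls\lambda^{\frac32}\int_\RR\prod_j\Big(\sum_dd^{\frac12}\|W_af_{j,d}\|_{L^2}\Big)\,da .
\end{equation}
For any $f$, put $g(t)=\|\lr{x/R}^{-2}f(t)\|_{L^2_x}$. Then $\|W_af\|_{L^2}^2\ls\int\lr{t/R-a}^{-2}g(t)^2dt$. By Young's inequality, for $2<p<\infty$,
\[
\big\|\|W_af\|_{L^2}\big\|_{L^p_a}\ls\min\Big\{\|f\|_{L^2},\ R^{\frac12-\frac1p}\|g\|_{L^p_t}\Big\}.
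\]
For $f=f_{j,d}$ with $d>1/R$, we use the first bound and Lemma \ref{lem:S}(ii). For $d=1/R$, we use the second. If $v_j$ is fast, \eqref{eq:LE} gives $\|g\|_{L^p_t}\ls R^{\frac1p}\|f_j\|_S$. If $v_j$ is slow, \eqref{eq:KG} and H\"older's inequality in $x$ give $\|g\|_{L^p_t}\ls R^{\frac2p}\|f_j\|_S$.

Thus the $j$th factor in \eqref{eq:cubes} has $L^p_a$ norm $O(\log R)\|f_j\|_S$ if $v_j$ is fast, and $O(R^{\frac1p}\log R)\|f_j\|_S$ if it is slow. Now apply H\"older's inequality in $a$. We give two fast factors the exponent $2q/(q-1)>2$, and the third factor the exponent $q$. This proves \eqref{eq:near}.

\emph{Step 3: conclusion.} The frequencies which contribute to \eqref{eq:near} satisfy \eqref{eq:Phi} with $d=d_0$, once $\xi_0$ is moved by at most $3/R$. By Lemma \ref{lem:geo}(ii) they satisfy $|n_i-n_j|\ls\lambda^{-1}$. Hence Lemma \ref{lem:null} applies with $\alpha=\beta=\lambda^{-1}$. If the regular factor has frequency $1$, then $\lambda=1$ and no angular gain is needed. Estimating the part with weight $1-w$ by \eqref{eq:decay}, we obtain
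\[
|T(v_0,v_1,v_2)|\ls\Big(\min\{1,N/\lambda\}R^{\frac2q}+(N\lambda)^CR^{-\frac1{15}}\Big)\bA .
\]
Choose $R\approx(N\lambda)^{15(C+1)}$, and then $q$ large. For every $0<t<1$ this gives
\[
|T(v_0,v_1,v_2)|\ls N^t\lambda^{-t/4}\bA .
\]
A geometric mean with \eqref{eq:rescrude}, in which the latter has small weight, yields $|T_{\le d_0}|\ls N^{2t}\delta^\theta\bA$ for some $\theta>0$. Since $\mu\approx\lambda$, the proof of Theorem \ref{thm:crit} is complete.\qed

\subsection{Proof of Theorem \ref{thm:bil} under \eqref{eq:crit}}
We again use the reduction of Subsection \ref{ssec:form}. Consider the terms with $N'\le N''$. Apply Theorem \ref{thm:crit} with $\eps=\sigma/4$, taking both the degree $N\approx N'$ and the $L^4$ norm from the piece of $u$. Each term is then at most a constant times
\[
(N')^{-\sigma/4}(\lambda/\mu)^\theta\,\|u\|_{\bD(I)}^\theta\|u\|_{\bS(I)}^{1-\theta}\,\|P_{\lambda''}H_{N''}v\|_S .
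\]
Sum over $N'$ and $\lambda'$. The resulting contribution to $N_3^\sigma\|P_{\lambda_3}H_{N_3}\mc N(u,v)\|_S$ is at most a constant times
\[
\|u\|_{\bD(I)}^\theta\|u\|_{\bS(I)}^{1-\theta}\sum_{\lambda''}\sum_{N''\gtrsim N_3}\Big(\frac{\min\{\lambda_3,\lambda''\}}{\max\{\lambda_3,\lambda''\}}\Big)^\theta\Big(\frac{N_3}{N''}\Big)^\sigma(N'')^\sigma\|P_{\lambda''}H_{N''}v\|_S .
\]
The terms with $N'>N''$ are symmetric, so Schur's test gives
\[
\|\mc N(u,v)\|_{\bS(I)}\ls\|u\|_{\bD(I)}^\theta\|u\|_{\bS(I)}^{1-\theta}\|v\|_{\bS(I)}+\|v\|_{\bD(I)}^\theta\|v\|_{\bS(I)}^{1-\theta}\|u\|_{\bS(I)} .
\]
This implies \eqref{eq:bil} and the first estimate in \eqref{eq:gain}. In the third component of $F$ both inputs are spinors, so for this component only $\|\psi\|_{\bD(I)}$ occurs. This gives the second estimate in \eqref{eq:gain}.\qed

\end{document}
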